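\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\frac{\sqrt{-1}}{2\pi}\partial\ov{\partial}}

\begin{document}

\begin{center}
{\Large\bf A short proof of Gromov-Hausdorff convergence\\[3pt]
for the K\"ahler-Ricci flow on Hirzebruch surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\bf Abstract} \ Song and Weinkove proved that the K\"ahler-Ricci flow with
Calabi symmetry on a Hirzebruch surface, or on one of its higher-dimensional
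analogues, converges to the base, to a point, or to the space obtained by
contracting the negative section. We give a short proof of their full theorem.
The distance estimates in all three cases follow from the upper bound for the
volume form and the Cauchy-Schwarz inequality. One minimum principle argument
gives both the existence time and the smooth convergence away from the
contracted divisor. Neither Perelman's diameter bound nor pluripotential theory
is needed.

\section{Introduction}

A finite time singularity of the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\partial}{\partial t}\omega=-\Ric(\omega),\qquad \omega(0)=\omega_0,
\end{equation}
is a metric counterpart of a contraction in algebraic geometry. The Hirzebruch
surfaces already display three possibilities: a fibration collapses, the whole
manifold disappears, or a divisor is contracted. This picture was conjectured by
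Feldman, Ilmanen and Knopf \cite{FIK}, and proved for symmetric initial metrics
by Song and Weinkove \cite{SW1}. The purpose of this paper is to give an
elementary proof of their theorem.

Fix $n\ge2$ and $k\ge1$, let $H$ be the hyperplane bundle of $\PP^{n-1}$, and let
$$\pi:M=M_{n,k}=\PP(H^k\oplus\CC_{\PP^{n-1}})\longrightarrow\PP^{n-1}.$$
The Hirzebruch surfaces are the case $n=2$. The bundle has disjoint sections
$D_0$ and $D_\infty$, with normal bundles $H^{-k}$ and $H^k$. We say that a
K\"ahler metric $\omega_0$ has \emph{Calabi symmetry} if it is invariant under
the natural action of $U(n)/\ZZ_k$. Write its class as
$$[\omega_0]=\frac{b_0}{k}[D_\infty]-\frac{a_0}{k}[D_0],\qquad 0<a_0<b_0,$$
and put
\begin{equation}\label{ab}
a_t=a_0+(k-n)t,\qquad b_t=b_0-(k+n)t.
\end{equation}
Let $T$ be the first time at which the condition $0<a_t<b_t$ fails. We write
$g(t)$ for the metric associated to $\omega(t)$, and $g_{\FS}$ for the
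Fubini-Study metric.

\begin{theorem}[Song-Weinkove]\label{main}
If $\omega_0$ has Calabi symmetry, then the flow \eqref{krf} exists on $[0,T)$
and behaves as follows as $t\to T$.
\begin{enumerate}
\item[(a)] If $a_0(n+k)>b_0(n-k)$, which is automatic when $k\ge n$, then
$T=(b_0-a_0)/(2k)$ and $(M,g(t))$ converges to $(\PP^{n-1},a_Tg_{\FS})$ in the
Gromov-Hausdorff sense.
\item[(b)] If $a_0(n+k)=b_0(n-k)$, then $T=a_0/(n-k)$ and $(M,g(t))$ converges
to a point in the Gromov-Hausdorff sense.
\item[(c)] If $a_0(n+k)<b_0(n-k)$, then $T=a_0/(n-k)$ and $g(t)$ converges
smoothly on compact subsets of $M\setminus D_0$ to a K\"ahler metric $g_T$. The
metric completion $(\ov M,d_T)$ of $(M\setminus D_0,g_T)$ has finite diameter,
is homeomorphic to $\PP^n/\ZZ_k$, and is the Gromov-Hausdorff limit of
$(M,g(t))$.
\end{enumerate}
\end{theorem}

This is Theorem 1.3 of \cite{SW1}, with its two fiber-collapsing cases merged
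into (a). For $n=2$ it is Theorem 1.1 there. The quantity $a_t(n+k)-b_t(n-k)$
does not depend on $t$. Evaluating it at $T$ shows that the three cases are
\begin{equation}\label{cases}
\text{(a)}\ \ a_T=b_T>0,\qquad \text{(b)}\ \ a_T=b_T=0,\qquad
\text{(c)}\ \ 0=a_T<b_T,
\end{equation}
and this gives the stated values of $T$.

The original proof treats the cases by different methods. In terms of the radial
potential $u(\rho,t)$ of the metric, case (a) uses a parabolic Schwarz lemma and
a maximum principle for $u'''/u''$. Case (b) is deduced from Perelman's diameter
bound \cite{SeT}. Case (c) uses a Ko\l odziej-type $L^\infty$ estimate \cite{K},
Tsuji's second order estimate \cite{Ts}, and a maximum principle for
$u''/((u'-a_t)(b_t-u'))$. Fong \cite{F} and Song-Yuan \cite{SY} extended this
approach to other bundles. Without symmetry, contraction of divisors was
established in \cite{SW2,SW3} and subsequential collapse of projective bundles
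in \cite{SSW}. Shen \cite{Sh} rederived the main estimates of \cite{SW2} using
holomorphic vector fields. These arguments all rely on pointwise upper bounds
for the metric near the degenerating set. Recently Jian and Song \cite{JS}
proved Gromov-Hausdorff convergence at every finite time singularity, using a
Type I bound for the scalar curvature and heat kernel estimates.

Our observation is that such bounds are unnecessary here. The metric varies
along radial paths in the fibers, whose length is
$\frac12\int\sqrt{u''}\,d\rho$. By the Cauchy-Schwarz inequality this length is
controlled by the increments of $u'$. The volume form is essentially the
derivative of $(u')^n$, so its standard upper bound controls these increments,
even when $u'$ tends to zero. Cases (a) and (b) then follow together by moving
points radially to $D_0$, and the same estimate controls a neighborhood of $D_0$
in case (c). What remains is the existence time and the smooth convergence in
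(c), and both follow from a lower bound for the volume form. Apart from Calabi's
description of invariant metrics, we use only the three general facts about the
flow listed in Section \ref{facts}. No result of \cite{SW1} is assumed.

The ingredients have precedents. The volume bound is integrated to estimate $u'$
in \cite[Lemma 4.4]{SW1}, as a step toward a pointwise bound for $u''$. Passing
from area to length by the Cauchy-Schwarz inequality is classical, and is
combined with pointwise metric bounds in \cite{SW2,SSW}. That volume forms
control distances is the theme of much deeper work without symmetry
\cite{L,GPSS,GGZ}. The function $Q$ in Lemma \ref{lower} comes from the standard
proof of the Tian-Zhang existence theorem \cite{TZ,SW4}, and the logarithmic
barrier added to it is Tsuji's device \cite{Ts}. Our contribution is to show
that these ingredients alone give the whole theorem.

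The convergence of potentials in case (a), which is Theorems 1.2 and 4.2 of
\cite{SW1}, also follows quickly. With $\rho$ as in Section \ref{ansatz}, set
$$\hat u_t=a_t\rho+\frac{b_t-a_t}{k}\log(1+e^{k\rho}),\qquad
\hat\omega_t=\ddbar\hat u_t,$$
and define $\tilde\varphi$ by $\omega(t)=\hat\omega_t+\ddbar\tilde\varphi$ and
$\tilde\varphi|_{\rho=0}=0$.

\begin{theorem}[Song-Weinkove]\label{potentials}
In case (a), let $0<\beta<1$ and let $K\subset M\setminus(D_0\cup D_\infty)$ be
compact. As $t\to T$, we have $\tilde\varphi\to0$ in $C^{1,\beta}(M)$ and in
$C^{2,\beta}(K)$. In particular $g(t)\to a_T\pi^*g_{\FS}$ in $C^\beta(K)$.
\end{theorem}

Section \ref{background} fixes notation and states the facts that we quote.
Section \ref{estimates} contains the estimates and the proof of Theorem
\ref{potentials}. The proof of Theorem \ref{main} is completed in Section
\ref{GH}.

\section{Background}\label{background}

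\subsection{The orbifold $\PP^n/\ZZ_k$}

Let the $k$th roots of unity act on $\CC^n\subset\PP^n$ by scalar
multiplication. The manifold $M$ is the quotient by $\ZZ_k$ of the blow-up of
$\PP^n$ at the origin. Here $D_0$ lies over the origin and $D_\infty$ over the
hyperplane at infinity. Thus
$$M\setminus D_0=(\PP^n/\ZZ_k)\setminus\{0\},\qquad
M^\circ:=M\setminus(D_0\cup D_\infty)=(\CC^n\setminus\{0\})/\ZZ_k .$$

\subsection{The Calabi ansatz}\label{ansatz}

On $M^\circ$ we use the coordinates $x_1,\dots,x_n$ of $\CC^n$ and the function
$\rho=\log\sum|x_i|^2$, extended by $-\infty$ on $D_0$ and $+\infty$ on
$D_\infty$. Our conventions are
$\omega=\frac{\sqrt{-1}}{2\pi}g_{i\ov j}\,dx_i\wedge d\ov{x}_j$,
$|v|^2=g_{i\ov j}v^i\ov{v^j}$ and $\Delta=g^{i\ov j}\partial_i\partial_{\ov j}$.
We normalize $g_{\FS}$ by $(\pi^*g_{\FS})_{i\ov j}=\partial_i\partial_{\ov j}\rho$.
Primes denote derivatives in $\rho$.

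We say that a function $f$ on $M^\circ$ has \emph{slopes} $(a,b)$ if $f-a\rho$
extends smoothly across $D_0$ and $f-b\rho$ extends smoothly across $D_\infty$.
If $f$ depends on time, we require the extensions to be smooth in space and
time. The vector field $\partial/\partial\rho$ is smooth on $M$ and vanishes on
both divisors, so $f'$ tends to $a$ at $D_0$ and to $b$ at $D_\infty$.

By \cite{C}, an invariant K\"ahler metric in the class
$\frac bk[D_\infty]-\frac ak[D_0]$ has the form
\begin{equation}\label{metric}
g_{i\ov j}=\partial_i\partial_{\ov j}u(\rho)
=u'\,(\pi^*g_{\FS})_{i\ov j}+u''\,\partial_i\rho\,\partial_{\ov j}\rho .
\end{equation}
Here $u''>0$, and $u-a\rho$ and $u-b\rho$ are smooth functions of
$e^{k\rho}\in[0,\infty)$ and $e^{-k\rho}\in[0,\infty)$ respectively, each with
positive derivative at $0$. In particular $u$ has slopes $(a,b)$, we have
$0<a<u'<b$, and $e^{k|\rho|}u''$ lies between two positive constants.

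Relative to the Euclidean metric, $g$ has the eigenvalue $e^{-\rho}u'$ with
multiplicity $n-1$, and the eigenvalue $e^{-\rho}u''$ in the radial direction.
Hence
\begin{equation}\label{F}
F:=\log\det g=\log\big((u')^{n-1}u''\big)-n\rho
\quad\text{has slopes } (k-n,\,-k-n).
\end{equation}
We also read off from \eqref{metric} that
\begin{equation}\label{base}
g\ge a\,\pi^*g_{\FS}\ \text{ on } M,\qquad g|_{D_0}=a\,g_{\FS},
\end{equation}
and that a \emph{radial path} $\rho\mapsto e^{\rho/2}x$, with $|x|=1$, has
length $\frac12\int\sqrt{u''}\,d\rho$.

\subsection{Standard facts about the flow}\label{facts}

The following hold for \eqref{krf} on any compact K\"ahler manifold; see also
the lecture notes \cite{SW4}.

\begin{enumerate}
\item[(F1)] Every K\"ahler metric is the initial value of a unique solution for
a short time \cite{H,Cao}.
\item[(F2)] The scalar curvature $R=g^{i\ov j}R_{i\ov j}$ satisfies
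$R\ge\min R(\cdot,0)$. This is the minimum principle for
$(\partial_t-\Delta)R=|\Ric|^2$ \cite{H}.
\item[(F3)] Suppose that $C^{-1}g(0)\le g(t)\le Cg(0)$ on $U\times[0,\tau)$,
where $U$ is open and $\tau<\infty$. Then all derivatives of $g(t)$ are bounded
on compact subsets of $U$, uniformly in $t$ \cite[Corollary 1.2]{ShW}. Since
$\partial_tg=-\Ric$, it follows that $g(t)$ converges smoothly on compact
subsets of $U$ to a K\"ahler metric as $t\to\tau$.
\end{enumerate}

\section{Estimates under the Calabi symmetry condition}\label{estimates}

Let $[0,T')$ be the maximal interval of existence of the flow starting at
$\omega_0$. By uniqueness, each $g(t)$ has Calabi symmetry. Choose a potential
$u(\cdot,0)$ for $g_0=g(0)$, and with $F=\log\det g(t)$ define
$$u(\rho,t)=u(\rho,0)+\int_0^tF(\rho,s)\,ds .$$
Since $\partial_tg_{i\ov j}=\partial_i\partial_{\ov j}F$, the function
$u(\cdot,t)$ is a potential for $g(t)$, and
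\begin{equation}\label{evol}
\partial_tu=F,\qquad \Delta u=n,\qquad \partial_tF=\Delta F=-R .
\end{equation}
The difference $F-F(\cdot,0)=\log(\omega^n/\omega_0^n)$ is smooth on
$M\times[0,T')$. So \eqref{F} holds in space and time, and $u$ has slopes
$(a_t,b_t)$ as in \eqref{ab}. Therefore $0<a_t<u'<b_t\le b_0$ for $t<T'$, and
in particular $T'\le T$.

Below, $C$ denotes a positive constant which depends only on the initial data
and may change from line to line. A constant $C_r$ may also depend on $r$.

\subsection{The upper bound for the volume form}

\begin{lemma}\label{upper}
For $t<T'$ we have
$$(u')^{n-1}u''\le Ce^{-k|\rho|}\qquad\text{and}\qquad
u\le\max(a_t\rho,b_t\rho)+C.$$
\end{lemma}

\begin{proof}
By (F2), $\partial_tF=-R\le C$, so $F\le F(\cdot,0)+C$. The first inequality
holds at $t=0$, and hence at all times by \eqref{F}. Also $\partial_tu=F\le C$
at $\rho=0$, so $u(0,t)\le C$. The second inequality now follows from
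$a_t<u'<b_t$.
\end{proof}

The next lemma is the source of all our upper bounds for distances.

\begin{lemma}\label{key}
For $t<T'$ and $s\in\RR$,
\begin{equation}\label{unit}
\Big(\int_{s-1}^{s}\sqrt{u''}\,d\rho\Big)^2\le u'(s)-u'(s-1)
\le\min\big(b_t-a_t,\ Ce^{-k|s|/n}\big).
\end{equation}
Consequently, for $r\le0$,
\begin{equation}\label{tail}
\int_{-\infty}^r\sqrt{u''}\,d\rho\le Ce^{kr/(2n)},\qquad
u'(r)\le a_t+Ce^{kr/n}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{unit} is Cauchy-Schwarz, and the bound by
$b_t-a_t$ holds because $a_t<u'<b_t$. Since $(y-z)^n\le y^n-z^n$ for
$y\ge z\ge0$, Lemma \ref{upper} gives
$$\big(u'(s)-u'(s-1)\big)^n\le n\int_{s-1}^s(u')^{n-1}u''\,d\rho\le Ce^{-k|s|}.$$
This proves \eqref{unit}. Summing over $s=r,r-1,r-2,\dots$ gives \eqref{tail}.
\end{proof}

\subsection{The lower bound for the volume form}

For $r\in\RR$, let $K_r$ be the compact set $\{\rho\ge r\}\subset M\setminus D_0$.
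It contains $D_\infty$.

\begin{lemma}\label{lower}
Suppose that $a_{T'}<b_{T'}$. Then $C_r^{-1}g_0\le g(t)\le C_rg_0$ on
$K_r\times[0,T')$ for every $r$. If also $a_{T'}>0$, then
$C^{-1}g_0\le g(t)\le Cg_0$ on $M\times[0,T')$.
\end{lemma}

\begin{proof}
Since $0\le a_{T'}<b_{T'}$, we can fix $S>T'$ such that $b_S>\max(a_S,0)$, and
such that $a_S>0$ if $a_{T'}>0$. The function
$$Q=(S-t)F+u+nt$$
has slopes $(a_S,b_S)$, and $(\partial_t-\Delta)Q=0$ by \eqref{evol}.

Let $c=b_S$, or let $c=a_S$ if this is positive. Then $Q-c\rho$ extends smoothly
across one of the two divisors and tends to $+\infty$ at the other, uniformly on
compact time intervals. Moreover
$$(\partial_t-\Delta)(Q-c\rho)=c\,\mathrm{tr}_g\pi^*g_{\FS}\ge0 .$$
The minimum principle gives $Q-c\rho\ge-C$. By Lemma \ref{upper},
\begin{equation}\label{Flower}
(S-t)F\ge c\rho-\max(a_t\rho,b_t\rho)-C .
\end{equation}

Take $c=b_S$, and note that $S-t\ge S-T'>0$ and $b_S-b_t=-(k+n)(S-t)$. Then
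\eqref{Flower} gives $F\ge-(k+n)\rho-C$ for $\rho\ge0$, and $F\ge-C_r$ for
$r\le\rho\le0$. By \eqref{F} and $u'<b_0$, for every $r$ we get
$$u''\ge C_r^{-1}e^{-k|\rho|}\quad\text{for }\rho\ge r .$$
Integrating this bound (with $r-1$ in place of $r$) over $[r-1,r]$ shows that
$u'\ge C_r^{-1}$ for $\rho\ge r$. Lemma \ref{upper} then gives
$u''\le C_re^{-k|\rho|}$ there. Thus $u'$ and $u''$ are comparable to their
initial values for $\rho\ge r$, and the first assertion follows from
\eqref{metric}.

If $a_{T'}>0$, we may also take $c=a_S$ in \eqref{Flower}, which gives
$F\ge(k-n)\rho-C$ for $\rho\le0$. In addition $u'>\min(a_0,a_{T'})>0$. So the
same bounds hold with constants independent of $r$.
\end{proof}

\begin{corollary}\label{exist}
We have $T'=T$. In case (c), $g(t)$ converges smoothly on compact subsets of
$M\setminus D_0$ to a K\"ahler metric $g_T$.
\end{corollary}

\begin{proof}
If $T'<T$, then $0<a_{T'}<b_{T'}$. By Lemma \ref{lower} and (F3), $g(t)$
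converges smoothly on $M$ to a K\"ahler metric as $t\to T'$. By (F1) the flow
continues past $T'$, a contradiction. In case (c) we have $a_T<b_T$, so Lemma
\ref{lower} and (F3) apply in the interior of each $K_r$.
\end{proof}

\subsection{Convergence of the potentials}

This subsection is not needed for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{potentials}]
In case (a) we have $u'>a_t\ge C^{-1}$, so $u''\le Ce^{-k|\rho|}$ by Lemma
\ref{upper}. Up to a function of $t$, $\tilde\varphi$ equals $u-\hat u_t$. Both
$u'$ and $\hat u_t'$ increase from $a_t$ to $b_t$, and therefore
$$|\tilde\varphi''|\le Ce^{-k|\rho|},\qquad
|\tilde\varphi'|\le\min\big(b_t-a_t,\ Ce^{-k|\rho|}\big).$$
Hence $\sup|\tilde\varphi|\le\int_\RR|\tilde\varphi'|\,d\rho\to0$. For a
function $f$ of $\rho$, \eqref{metric} gives
\begin{equation}\label{lap}
\Delta f=\frac{f''}{u''}+(n-1)\frac{f'}{u'}
=\frac{\big((u')^{n-1}f'\big)'}{(u')^{n-1}u''}.
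\end{equation}
Applying this to $g_0$ shows that $|\Delta_{g_0}\tilde\varphi|\le C$. By the
$L^p$ estimates for $\Delta_{g_0}$, $\tilde\varphi$ is bounded in
$C^{1,\beta}(M)$ for every $\beta<1$. By interpolation it tends to zero in these
norms.

Next let $W=(u')^{n-1}F'$. By \eqref{lap}, (F2) and Lemma \ref{upper},
$$W'=-R\,(u')^{n-1}u''\le Ce^{-k|\rho|}.$$
The limits of $W$ at $-\infty$ and $+\infty$ are $(k-n)a_t^{n-1}$ and
$-(k+n)b_t^{n-1}$. Integrating from each end gives $|W|\le C$. Since
$F'=u'''/u''+(n-1)u''/u'-n$, we conclude that $|u'''|\le C$. So $\tilde\varphi$
is bounded in $C^3$ near $K$, and tends to zero in $C^{2,\beta}(K)$ by
interpolation. The last assertion follows because $\hat\omega_t$ converges
smoothly to $a_T\pi^*\omega_{\FS}$.
\end{proof}

\section{Gromov-Hausdorff convergence}\label{GH}

For $t<T$ write $d_t$ for the distance function of $(M,g(t))$. We use two
elementary properties of the Gromov-Hausdorff distance \cite[Section 7.3]{BBI}.
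It is at most $\ve$ if there is a surjection from one space to the other which
changes distances by at most $\ve$. It is unchanged when a space is replaced by
a dense subset.

\subsection{The case $a_T=b_T$}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
Let $L(t)=\int_\RR\sqrt{u''}\,d\rho$. By \eqref{unit} and dominated convergence,
$$L(t)\le\sum_{j\in\ZZ}\min\big(b_t-a_t,\ Ce^{-k|j|/n}\big)^{1/2}
\longrightarrow0\quad\text{as }t\to T.$$
Every point of $M$ is joined to $D_0$, within its fiber, by a radial path of
length at most $L(t)/2$. Together with \eqref{base}, this gives
$$\sqrt{a_t}\,d_{\FS}(\pi(p),\pi(q))\le d_t(p,q)\le
\sqrt{a_t}\,d_{\FS}(\pi(p),\pi(q))+L(t)$$
for all $p,q\in M$. Hence $d_t(p,q)$ converges uniformly to
$\sqrt{a_T}\,d_{\FS}(\pi(p),\pi(q))$. The Gromov-Hausdorff limit is therefore
$(\PP^{n-1},a_Tg_{\FS})$ if $a_T>0$, and a point if $a_T=0$.
\end{proof}

\subsection{The case $0=a_T<b_T$}

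Write $g(T)=g_T$ for the limit given by Corollary \ref{exist}, and $d_T$ for its
distance function on $M\setminus D_0$. The functions $u'$ and $u''$ converge
smoothly on compact intervals as $t\to T$, so \eqref{metric} and \eqref{tail}
remain valid at $t=T$. Let $N_r=\{-\infty<\rho\le r\}\subset M\setminus D_0$.

\begin{lemma}\label{neck}
For $r\le0$ and $t\in[0,T]$, any two points of $N_r$ can be joined by a path in
$N_r$ whose $g(t)$-length is at most
$$\delta(r,t):=C\big(\sqrt{a_t}+e^{kr/(2n)}\big).$$
\end{lemma}

\begin{proof}
By the mean value theorem there is $s\in(r-1,r)$ with
$u''(s)=u'(r)-u'(r-1)\le u'(r)$. Also $u'(s)\le u'(r)$. So on the Euclidean
sphere $\{\rho=s\}$, which has radius $e^{s/2}$, the metric $g(t)$ is at most
$u'(r)e^{-s}$ times the Euclidean metric. Move both points radially to this
sphere and join them there along a great circle. The total length is at most
$\int_{-\infty}^r\sqrt{u''}\,d\rho+C\sqrt{u'(r)}$, and \eqref{tail} applies.
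\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
We first identify the completion. By Lemma \ref{neck}, the $d_T$-diameter of
$N_r$ is finite and tends to zero as $r\to-\infty$. Since $K_0$ is compact,
$d_T$ is bounded. A Cauchy sequence in $M\setminus D_0$ either has a subsequence
in some $K_r$, and then converges, or satisfies $\rho\to-\infty$. All sequences
with $\rho\to-\infty$ are Cauchy and mutually equivalent, and they have no limit
in $M\setminus D_0$. So $\ov M$ is obtained by adding exactly one point, and the
identity map of $M\setminus D_0$ extends to a bijection $\PP^n/\ZZ_k\to\ov M$.
This map is continuous at $0$, because the images of the neighborhoods
$N_r\cup\{0\}$ have diameters tending to zero. As a continuous bijection from a
compact space to a metric space, it is a homeomorphism.

Now let $\ve>0$, and choose $r\le0$ with $\delta(r,T)<\ve$. For $t$ close to $T$
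we have $\delta(r,t)<\ve$, and the lengths of paths in $K_r$ with respect to
$g(t)$ and $g_T$ agree up to a factor $1+\ve$. Consider a path in $M$ joining
two points $p,q\in M\setminus D_0$. If it meets $\{\rho\le r\}$, then its first
and last points in this set lie in $N_r$, since each is an endpoint or has
$\rho=r$. Replace the portion between them by a path from Lemma \ref{neck},
chosen for whichever of the two metrics we wish to bound. The remaining portions
lie in $K_r$. Taking the infimum over paths, we obtain
$$d_T(p,q)\le(1+\ve)\,d_t(p,q)+\ve,\qquad
d_t(p,q)\le(1+\ve)\,d_T(p,q)+\ve .$$
Since $d_T$ is bounded, $d_t\to d_T$ uniformly on
$(M\setminus D_0)\times(M\setminus D_0)$. The set $M\setminus D_0$ is dense in
both $(M,d_t)$ and $(\ov M,d_T)$, so $(M,g(t))$ converges to $(\ov M,d_T)$ in
the Gromov-Hausdorff sense.
\end{proof}

\begin{thebibliography}{GPSS}

\bibitem[BBI]{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric
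geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

\bibitem[C]{C} E. Calabi, \emph{Extremal K\"ahler metrics}, in Seminar on
Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982,
259--290.

\bibitem[Cao]{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to
K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81
(1985), 359--372.

\bibitem[FIK]{FIK} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally
symmetric shrinking and expanding gradient K\"ahler-Ricci solitons}, J.
Differential Geom. 65 (2003), 169--209.

\bibitem[F]{F} F. T.-H. Fong, \emph{K\"ahler-Ricci flow on projective bundles
over K\"ahler-Einstein manifolds}, arXiv:1104.3924.

\bibitem[GGZ]{GGZ} V. Guedj, H. Guenancia and A. Zeriahi, \emph{Diameter of
K\"ahler currents}, arXiv:2310.20482.

\bibitem[GPSS]{GPSS} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter
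estimates in K\"ahler geometry}, arXiv:2209.09428.

\bibitem[H]{H} R. S. Hamilton, \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[JS]{JS} W. Jian and J. Song, \emph{Type I estimates for the
K\"ahler-Ricci flow II}, arXiv:2610.22941.

\bibitem[K]{K} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta
Math. 180 (1998), 69--117.

\bibitem[L]{L} Y. Li, \emph{On collapsing Calabi-Yau fibrations},
arXiv:1706.10250.

\bibitem[SeT]{SeT} N. Sesum and G. Tian, \emph{Bounding scalar curvature and
diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu
7 (2008), 575--587.

\bibitem[Sh]{Sh} X. S. Shen, \emph{The K\"ahler-Ricci flow, holomorphic vector
fields and Fano bundles}, arXiv:2004.00042.

\bibitem[ShW]{ShW} M. Sherman and B. Weinkove, \emph{Interior derivative
estimates for the K\"ahler-Ricci flow}, Pacific J. Math. 257 (2012), 491--501;
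arXiv:1107.1853.

\bibitem[SSW]{SSW} J. Song, G. Sz\'ekelyhidi and B. Weinkove, \emph{The
K\"ahler-Ricci flow on projective bundles}, arXiv:1107.2144.

\bibitem[SW1]{SW1} J. Song and B. Weinkove, \emph{The K\"ahler-Ricci flow on
Hirzebruch surfaces}, J. Reine Angew. Math. 659 (2011), 141--168. Statement
numbers refer to arXiv:0903.1900.

\bibitem[SW2]{SW2} J. Song and B. Weinkove, \emph{Contracting exceptional
divisors by the K\"ahler-Ricci flow}, Duke Math. J. 162 (2013), 367--415.

\bibitem[SW3]{SW3} J. Song and B. Weinkove, \emph{Contracting exceptional
divisors by the K\"ahler-Ricci flow II}, Proc. Lond. Math. Soc. 108 (2014),
1529--1561.

\bibitem[SW4]{SW4} J. Song and B. Weinkove, \emph{Lecture notes on the
K\"ahler-Ricci flow}, arXiv:1212.3653.

\bibitem[SY]{SY} J. Song and Y. Yuan, \emph{Metric flips with Calabi ansatz},
arXiv:1011.1608.

\bibitem[TZ]{TZ} G. Tian and Z. Zhang, \emph{On the K\"ahler-Ricci flow on
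projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006),
179--192.

\bibitem[Ts]{Ts} H. Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein
metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988),
123--133.

\end{thebibliography}

\end{document}
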